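\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainclaim}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\affR}{\operatorname{aff}_{\R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An Elementary Proof of the SMP]{An Elementary Proof of the Strong
Mankiewicz Property for Convex Bodies in Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang, Luo and Tang~\cite{WLT} recently answered a question of Mori and
Ozawa~\cite{MO} by proving that an isometry from a convex body in a normed
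space onto a convex subset of any normed space is affine. Their proof
combines theorems of Figiel, Bishop--Phelps and Mankiewicz with a quotient
of a sequence space. We give a short proof that needs none of these. It
consists of an average over signs, an estimate of the distance from a point
to a convex set, and the classical reflection trick.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam~\cite{MU}, an isometry of one real normed
space onto another is affine. Mankiewicz~\cite{Mankiewicz} proved the same
for an isometry of one \emph{convex body} onto another, that is, for convex
sets which both have interior points.

Following Mori and Ozawa~\cite{MO}, we say that a convex set has the
\emph{strong Mankiewicz property} (SMP) if all its isometries onto convex
subsets of normed spaces are affine. Here the range is not required to have
interior points. Whole normed spaces have the SMP by Figiel's
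theorem~\cite{Figiel}, whereas Schechtman~\cite{Sc} found a compact convex
subset of $L^1[0,1]$ without it. Mori and Ozawa established the SMP for
convex bodies in Banach spaces whose unit ball has sufficiently many extreme
points, and left the general case open.

That case was settled by Wang, Luo and Tang~\cite{WLT}. As in~\cite{MO},
they reduce to the unit ball and pass to a rescaled map between spaces of
the form $\ell_\infty(\mathbb N;E)/c_0(\mathbb N;E)$. They linearize this
map by Figiel's theorem, produce an interior point of the range by the
Bishop--Phelps theorem~\cite{BP}, and conclude by Mankiewicz's theorem.

Throughout, $X$ and $Y$ are real normed spaces, $B(x,r)$ is the closed ball
with center $x$ and radius $r\geq0$, and $B_X$ is the closed unit ball of
$X$. We denote the real affine hull of a set $C$ by $\affR C$. A set $A$ is
\emph{symmetric about} $z$ if $2z-x\in A$ for every $x\in A$.

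The purpose of this paper is to give a self-contained elementary proof of
the following statement, which comprises the Main Theorem of~\cite{WLT} and
its corollary for general convex bodies.

\begin{mainclaim}
Every isometry $f$ from a convex body $D\subset X$ onto a convex set
$C\subset Y$ is affine. When $D=B_X$, there is exactly one linear isometric
embedding $T:X\to Y$ with $f=f(0)+T$ on $B_X$, and
\[
  C-f(0)=B_{T(X)},\qquad \affR C=f(0)+T(X).
\]
The subspace $T(X)$ is closed in $Y$ whenever $X$ is complete.
\end{mainclaim}

The proof has three steps. First, iterating one triangle inequality shows
that $f$ nearly preserves the midpoints of short segments
(Lemma~\ref{lem:almost}). Second, a closed convex range turns this
approximate symmetry into exact local symmetry of $C$
(Proposition~\ref{prop:symmetric}). Third, local symmetry is all that the
reflection trick requires (Proposition~\ref{prop:midpoint}). No linear
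functional appears, and we never look for an interior point of $C$.

The third step is the classical argument of~\cite{MU,Mankiewicz}, in the
short form due to Vogt~\cite{Vogt} and V\"ais\"al\"a~\cite{Va}; see also
Nica~\cite{Nica}. The plan of first proving linearity on small scales and
then deducing that the range is large comes from~\cite{MO,WLT}. The first
step is a local, quantitative relative of the known fact that convexity of
the distance characterizes linear segments in a whole normed space; see
G\"ahler and Murphy~\cite{GM} and Descombes and
Lang~\cite[Theorem~3.3]{DL}, and Basso and Miesch~\cite{BM} for a local
result under an extreme point hypothesis. The second step is in the spirit
of Nagumo's tangency criterion for invariant sets~\cite{Nagumo}. None of
these results is assumed below.

\section{Preliminaries}

We need one classical lemma, and include its proof
(cf.~\cite{Vogt,Va}).

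\begin{lemma}\label{lem:center}
Let $A\subset X$ and $M\subset Y$ be bounded sets, symmetric about $z\in A$
and $w\in M$ respectively. Then every isometry $f$ of $A$ onto $M$
satisfies $f(z)=w$.
\end{lemma}

\begin{proof}
Let $G$ be the group of surjective isometries of $M$, and put
$\lambda=\sup_{U\in G}\norm{Uw-w}<\infty$. The reflection $\rho(y)=2w-y$
belongs to $G$, so for every $U\in G$,
\[
  2\norm{Uw-w}=\norm{\rho Uw-Uw}=\norm{U^{-1}\rho Uw-w}\leq\lambda.
\]
Hence $\lambda=0$. In particular $f\sigma f^{-1}\in G$ fixes $w$, where
$\sigma(x)=2z-x$. Thus $\sigma$ fixes $f^{-1}(w)$, which means
$f^{-1}(w)=z$.
\end{proof}

\begin{remark}\label{rem:complete}
To prove that an isometry $f$ from a convex body $D$ onto a convex set $C$
is affine, we may assume, as in~\cite{WLT}, that $C$ is closed. Indeed, let
$\widehat D$ and $\widehat C$ be the closures of $D$ and $C$ in the
completions $\widehat X$ and $\widehat Y$. Both are convex, and
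$\widehat D$ has interior points, because a ball of $X$ of positive radius
is dense in the corresponding ball of $\widehat X$. The map $f$ extends to
an isometry of $\widehat D$ into $\widehat C$ whose range is complete and
dense, hence equal to $\widehat C$. If this extension is affine, so is $f$.
\end{remark}

\section{Main results}

In the next three statements, $f$ is an isometry from a set $D\subset X$
onto a convex set $C\subset Y$.

\begin{lemma}\label{lem:almost}
Let $p,h\in X$ and let $n\geq1$ be an integer. If
$B(p,n\norm{h})\subset D$, then
\begin{equation}\label{eq:almost}
  \norm{f(p+h)+f(p-h)-2f(p)}\leq\frac{2\norm{h}}{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
As $C$ is convex, there is $m\in X$ with $p+m\in D$ and
\[
  f(p+m)=\tfrac12\bigl(f(p+h)+f(p-h)\bigr).
\]
The left side of \eqref{eq:almost} equals $2\norm{m}$. Whenever
$\norm{u}\leq n\norm{h}$, we have $p-u\in D$, and the triangle inequality
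in $Y$ gives
\begin{equation}\label{eq:step}
  \norm{u+m}=\norm{f(p+m)-f(p-u)}
  \leq\tfrac12\norm{u+h}+\tfrac12\norm{u-h}.
\end{equation}
The choice $u=0$ shows that $\norm{m}\leq\norm{h}$.

Inequality \eqref{eq:step} allows us to replace the $n$ summands of $nm$,
one at a time, by $\pm h$. To be precise, let $\E$ denote the average over
all signs $\varepsilon_1,\dots,\varepsilon_n\in\{-1,1\}$, and put $S_0=0$
and $S_k=\varepsilon_1+\dots+\varepsilon_k$. For $0\leq k<n$, the vector
$u=(n-k-1)m+S_kh$ has norm at most $n\norm{h}$ and does not depend on
$\varepsilon_{k+1}$. So \eqref{eq:step} yields
\[
  \E\norm{(n-k)m+S_kh}\leq\E\norm{(n-k-1)m+S_{k+1}h}.
\]
Chaining these $n$ inequalities and using $\E S_n^2=n$, we obtain
\[
  n\norm{m}\leq\E|S_n|\,\norm{h}\leq\sqrt n\,\norm{h}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:symmetric}
Suppose that $C$ is closed and $B(p_0,5r)\subset D$. Then $C\cap B(w,r)$ is
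symmetric about $w=f(p_0)$.
\end{proposition}

\begin{proof}
Translate $C$ so that $w=0$. Given $y\in C$ with $\norm{y}\leq r$, we must
show that $d=\dist(-y,C)$ is zero. Since $0\in C$, this distance is the
infimum of $\norm{q+y}$ over those $q\in C$ with $\norm{q+y}\leq r$.

Fix such a point $q=f(p)$ and an integer $n\geq1$. Then
$\norm{p-p_0}=\norm{q}\leq2r$, so $B(p,3r)\subset D$. By convexity of $C$,
there is $h\in X$ with $p+h\in D$ and
\[
  f(p+h)=q+\frac{y-q}{n},
  \qquad\text{so that}\qquad n\norm{h}=\norm{y-q}\leq3r.
\]
Lemma~\ref{lem:almost} now gives
\[
  nf(p-h)=(n+1)q-y+e,\qquad \norm{e}\leq\frac{6r}{\sqrt n}.
\]
The point $\frac{n}{n+2}f(p-h)$ lies in $C$, again because $0\in C$.
Therefore
\[
  (n+2)d\leq\norm{nf(p-h)+(n+2)y}
  \leq(n+1)\norm{q+y}+\frac{6r}{\sqrt n}.
\]
Taking the infimum over $q$, with $n$ fixed, we get
$(n+2)d\leq(n+1)d+6r/\sqrt n$. Thus $d\leq6r/\sqrt n$ for every $n$, and
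$d=0$.
\end{proof}

\begin{proposition}\label{prop:midpoint}
Suppose that $C$ is closed and $B(z,6\norm{h})\subset D$. Then
\[
  f(z+h)+f(z-h)=2f(z).
\]
\end{proposition}

\begin{proof}
Write $a=z+h$, $b=z-h$, $r=\norm{h}$ and $w=\frac12(f(a)+f(b))$. The set
\[
  A=B(a,r)\cap B(b,r)
\]
contains $z$, is symmetric about $z$, and lies in $B(z,r)\subset D$. Its
image under $f$ is
\[
  M=C\cap B(f(a),r)\cap B(f(b),r).
\]
In the same way, $B(f(a),r)\cap B(f(b),r)$ contains $w$, is symmetric about
$w$, and lies in $B(w,r)$. Since $w\in C$, we have $w\in M$, and so
$w=f(p_0)$ with $p_0\in A$. Then $B(p_0,5r)\subset B(z,6r)\subset D$, and
Proposition~\ref{prop:symmetric} shows that $M$ is symmetric about $w$.
By Lemma~\ref{lem:center}, $f(z)=w$.
\end{proof}

It remains to pass from short segments to long ones.

\begin{mainclaim}
Every isometry $f$ from a convex body $D\subset X$ onto a convex set
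$C\subset Y$ is affine. When $D=B_X$, there is exactly one linear isometric
embedding $T:X\to Y$ with $f=f(0)+T$ on $B_X$, and
\[
  C-f(0)=B_{T(X)},\qquad \affR C=f(0)+T(X).
\]
The subspace $T(X)$ is closed in $Y$ whenever $X$ is complete.
\end{mainclaim}

\begin{proof}
For the first assertion, assume by Remark~\ref{rem:complete} that $C$ is
closed. Let $a,b$ be interior points of $D$. By convexity there is
$\delta>0$ such that $B(x,\delta)\subset D$ for all $x$ on the segment
$[a,b]$. Take an integer $N>6\norm{b-a}/\delta$ and put $h=(b-a)/N$. By
Proposition~\ref{prop:midpoint}, the points $f(a+kh)$, $0\leq k\leq N$,
form an arithmetic progression. Hence
\[
  f\bigl((1-t)a+tb\bigr)=(1-t)f(a)+tf(b)
\]
for $t=k/N$. As $N$ may be arbitrarily large and the interior of $D$ is
dense in $D$, continuity extends this identity to all $t\in[0,1]$ and
$a,b\in D$. So $f$ is affine.

Now return to the original spaces, let $D=B_X$, and put $F=f-f(0)$. Since
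$F$ is affine and $F(0)=0$, the vector $Tx=sF(x/s)$ is the same for all
$s>\norm{x}$. The resulting map $T:X\to Y$ extends $F$, preserves norms and
is positively homogeneous. It is additive because $F$ preserves midpoints,
and so it is a linear isometric embedding. It is unique because $B_X$ spans
$X$. The set $C-f(0)=T(B_X)=B_{T(X)}$ contains $0$ and spans $T(X)$, which
gives the formula for $\affR C$. Finally, if $X$ is complete, then so is
$T(X)$, which is therefore closed in $Y$.
\end{proof}

Restricting scalars to $\R$ changes neither distances nor convex sets, so
we also recover~\cite[Corollary~3.8]{WLT}.

\begin{corollary}
Over either the real or the complex field, all convex bodies in normed
spaces have the SMP, with ``affine'' meaning real-affine.
\end{corollary}

\end{document}
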